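\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand\Gm{\Gamma}
\newcommand\gm{\gamma}
\newcommand\ph{\varphi}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\SL{\mathrm{SL}}
\newcommand\uhp{\mathfrak H}
\newcommand\lhp{\mathfrak H^-}
\newcommand\ca{\mathfrak a}
\newcommand\oh{\mathrm O}
\newcommand\dist{\operatorname{dist}}
\newcommand\Hp{H^1_{\mathrm{par}}}
\newcommand\A{\mathcal A}
\newcommand\N{\mathbf N}
\newcommand\bS{\mathbf S}
\newcommand\w{\mathbf w}
\newcommand\h{\mathbf h}
\newcommand\e{\mathbf e}
\newcommand\rmrk[1]{\medskip\par\noindent\emph{#1. }}

\begin{document}
\title{Multiple period integrals in independent variables}
\author{Claude}
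\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruggeman and Choie described a non-abelian $H^1$ by collections of cusp forms, using iterated period integrals in which all variables are set equal. We solve their problem of doing this with independent variables, for all real weights. With linear forms as coefficients we obtain a bijection onto a parabolic cohomology set. The same holds for functions that are smooth up to the boundary, if no weight is an integer $\geq2$. For functions of polynomial growth the map is always surjective, and we determine exactly when it is injective.
\end{abstract}
\maketitle

\section{Introduction}

The Eichler--Shimura isomorphism describes cusp forms of integral weight by the cohomology classes of their period polynomials. If the weight $w+2$ is only real, the periods $\int f(\tau)(\tau-t)^w\,d\tau$ belong to a module $V(v,w)$ of holomorphic functions of polynomial growth on the lower half-plane $\lhp$. For cofinite groups $\Gm$ with cusps and unitary multiplier systems $v$, Knopp and Mawi \cite{Kn,KM} proved that the periods give an isomorphism
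\[ S_{w+2}(\Gm,v)\cong H^1\bigl(\Gm;V(v,w)\bigr). \]

Manin \cite{Ma5,Ma6} showed that generating series of iterated period integrals are noncommutative cocycles. Bruggeman and Choie \cite[Theorem 6.7]{BC} combined the two theories. They attach a cusp form to each monomial in noncommuting variables $A_1,\dots,A_\ell$, and show that the resulting cocycles represent all classes in a noncommutative cohomology set. The integrals in question are
\begin{equation}\label{iter}
\int_{\tau_1=x}^y f_1(\tau_1)(\tau_1-t_1)^{w_1}\cdots
\int_{\tau_n=x}^{\tau_{n-1}} f_n(\tau_n)(\tau_n-t_n)^{w_n}\,d\tau_n\cdots d\tau_1 .
\end{equation}
Their method requires $t_1=\dots=t_n$, and the case of independent variables is left open in \cite[\S6.1(d)]{BC}. The later work on cup products in \cite{BC2} also passes from the tensor product to functions of one variable. The commutative theory of Bringmann and Diamantis \cite{BD} uses one variable as well.

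\medskip
In this paper the variables stay independent. The main step is to compute the cohomology of the module $V(v,\w)$ of holomorphic functions of polynomial growth on $(\lhp)^n$, where $\w=(w_1,\dots,w_n)\in\RR^n$. With $w=w_1+\dots+w_n$ and $n\geq2$, Theorem~\ref{thm-lin} gives an explicit isomorphism
\begin{equation}\label{intro-lin}
\bigoplus_{m\geq0}S_{w+2-2m}(\Gm,v)^{\oplus\binom{m+n-2}{m}}\cong H^1\bigl(\Gm;V(v,\w)\bigr).
\end{equation}
Only the summand with $m=0$ is visible on the diagonal $t_1=\dots=t_n$.

Let $\bS(\A;\Gm)$ be the product, over all monomials, of the spaces on the left of \eqref{intro-lin}. Iterated integrals attach a cocycle $\Psi(\h)$ to each $\h\in\bS(\A;\Gm)$. The main result, Theorem~\ref{thm-main}, concerns three kinds of coefficients.
\begin{itemize}
\item If we regard an iterated integral as a linear form, with the kernel in \eqref{iter} replaced by an arbitrary test function, then $\Psi$ induces a bijection onto the parabolic cohomology set, for all real weights.
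\item For functions that are smooth up to the boundary, $\Psi$ induces a bijection onto the parabolic cohomology set if no $w_j$ lies in $\ZZ_{\geq0}$.
\item For functions of polynomial growth, $\Psi$ induces a surjection onto the full cohomology set, for all real weights, and each cocycle has a unique normal form.
\end{itemize}
In the last case the cohomology class does not in general determine $\h$. Theorem~\ref{thm-uniq} gives a necessary and sufficient condition for injectivity, which fails as soon as one weight exceeds $2$. It also gives the exact condition in one variable, where it turns out that the uniqueness assertion of \cite[Theorem 6.7]{BC} needs an additional hypothesis.

\medskip
Section~\ref{s-mod} introduces the modules. In Section~\ref{s-bound} we bound the dimension of their cohomology by solving a $\bar\partial$-equation on $\Gm\backslash\uhp^n$, and in Section~\ref{s-KM} we construct enough cocycles to attain the bound. Sections~\ref{s-series} and~\ref{s-main} deal with noncommutative cohomology.

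\section{Cusp forms and modules in several variables}\label{s-mod}

\rmrk{Discrete group}
Throughout, $\Gm\subset\SL_2(\RR)$ is a cofinite discrete group with cusps, normalized so that the stabilizer of $\infty$ is generated by $-1$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The lower row of $\gm\in\Gm$ is $(c,d)$.

\rmrk{Notation}
For $z\in\uhp$ and $t\in\lhp$ we take $\arg(cz+d)\in(-\pi,\pi]$, $\arg(ct+d)\in[-\pi,\pi)$ and $\arg(z-t)\in(0,\pi)$. All multiplier systems are unitary. We write $S_k(\Gm,v)\subset M_k(\Gm,v)$ for the spaces of cusp forms and of entire forms. They have finite dimension. We have $S_k=0$ for $k\leq0$ and $M_k=0$ for $k<0$. By Riemann--Roch, $S_k(\Gm,v)\neq0$ once $k$ exceeds a bound depending only on $\Gm$.

Our modules are complex vector spaces with a right action in which $-1$ acts trivially. A cocycle $\theta$ with values in $U$ is \emph{parabolic} if $\theta_\pi\in U|(\pi-1)$ for each parabolic $\pi\in\Gm$. The classes of these cocycles form $\Hp(\Gm;U)$.

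Until the end of Section~\ref{s-KM}, $\w=(w_1,\dots,w_n)$ is a real vector with sum $w$, and $v$ is a multiplier system for the weight $w$.

\rmrk{Polynomial growth}
For $z\in\uhp^n$ put $y_j=\operatorname{Im}z_j$ and $r(z)=\max_j\dist(z_j,i)$, with the hyperbolic distance. Since $2\cosh\dist(z_j,i)=(1+|z_j|^2)/y_j$, a function $\ph$ has polynomial growth in the $|z_j|$ and $y_j^{-1}$ precisely if
\[ \|\ph\|_s=\sup_z|\ph(z)|\,e^{-s\,r(z)}\prod_jy_j^{-w_j/2} \]
is finite for some $s>0$. Let $V_s^+$ be the Banach space of holomorphic functions with $\|\ph\|_s<\infty$. We give $V^+=V^+(v,\w)=\bigcup_sV_s^+$ the inductive limit topology and the action
\[ \ph|\gm\,(z)=v(\gm)\prod_j(cz_j+d)^{w_j}\;\ph(\gm z_1,\dots,\gm z_n). \]
It satisfies
\begin{equation}\label{norm}
\|\ph|\gm\|_s\leq e^{s\dist(\gm i,i)}\|\ph\|_s .
\end{equation}

Put $\ph^*(t)=\overline{\ph(\bar t)}$. The functions $\ph^*$ with $\ph\in V^+$ form the module $V=V(v,\w)$ on $(\lhp)^n$, with the action
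\[ F|\gm\,(t)=v(\gm)^{-1}\prod_j(ct_j+d)^{w_j}\;F(\gm t_1,\dots,\gm t_n). \]
Thus $\ph\mapsto\ph^*$ is an antilinear isomorphism of modules. For $n=1$ we have
\begin{equation}\label{inv1}
V(v,w)^\Gm=\{g^*:g\in M_{-w}(\Gm,v^{-1})\},
\end{equation}
which is zero if $w>0$.

\begin{thm}[Knopp and Mawi \cite{KM}]\label{thm-KM}
For each real $w$ the cocycles
\[ \psi_{f,\gm}(t)=\int_\infty^{\gm^{-1}\infty}f(\tau)(\tau-t)^w\,d\tau \]
induce an isomorphism $S_{w+2}(\Gm,v)\to H^1(\Gm;V(v,w))$.
\end{thm}

\rmrk{Smooth functions and linear forms}
The submodule $V^\infty=V^\infty(v,\w)$ consists of the $F\in V$ for which $F(t)\prod_j(t_j-i)^{-w_j}$ extends smoothly to $(\lhp\cup\mathbb P^1_\RR)^n$. The module $E=E(v,\w)$ is the space of continuous linear forms on $V^+$, with the action determined by $(\lambda|\gm)(\ph|\gm)=\lambda(\ph)$.

For $k\in\ZZ_{\geq0}^n$ put
\[ \zeta_k(z)=\prod_j(z_j+i)^{w_j}\Bigl(\frac{z_j-i}{z_j+i}\Bigr)^{k_j}. \]
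Cauchy's estimates on the polydisk identify $V^+$ with the space of series $\sum a_k\zeta_k$ with polynomially growing coefficients. So $\lambda\mapsto(\lambda(\zeta_k))_k$ identifies $E$ with the Fr\'echet space of rapidly decreasing sequences. Likewise $V^\infty$ is the Fr\'echet space of series $\sum a_k\zeta_k^*$ with rapidly decreasing coefficients.

For $n=1$ the next lemma is a form of the duality theorem in \cite{BC2}.

\begin{lem}\label{lem-EV}
If no $w_j$ lies in $\ZZ_{\geq0}$, then $E$ and $V^\infty$ are isomorphic modules.
\end{lem}
\begin{proof}
The kernel
\begin{equation}\label{kernel}
\prod_j(z_j-t_j)^{w_j}=(i/2)^w\sum_k\prod_j(-1)^{k_j}\binom{w_j}{k_j}\;\zeta_k(z)\,\zeta_k^*(t)
\end{equation}
is invariant under the simultaneous action in $z$ and $t$. Applying $\lambda\in E$ in the variable $z$ therefore gives a module map $E\to V^\infty$. It is bijective, since $\bigl|\binom{w_j}{k}\bigr|\asymp(1+k)^{-w_j-1}$ for $w_j\notin\ZZ_{\geq0}$.
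\end{proof}

\rmrk{Spaces of cusp forms}
Let $P_{n,m}$ be the space of homogeneous polynomials of degree $m$ in $x_1,\dots,x_n$ that depend only on the differences $x_i-x_j$. Its dimension is $\binom{m+n-2}{m}$ for $n\geq2$. We put
\begin{equation}\label{Sdef}
\bS(v,\w)=\bigoplus_{m\geq0}S_{w+2-2m}(\Gm,v)\otimes P_{n,m},\qquad\delta_n(w)=\dim\bS(v,\w).
\end{equation}
Only the $m$ with $w+2-2m>0$ contribute. We have $\delta_1(w)=\dim S_{w+2}(\Gm,v)$ and
\begin{equation}\label{rec}
\delta_n(w)=\delta_n(w-2)+\delta_{n-1}(w)\qquad(n\geq2).
\end{equation}

\section{A bound for the dimension of cohomology}\label{s-bound}

\rmrk{Parabolic elements}
For $n=1$ the following lemma is due to B.\,A.~Taylor; see \cite{Kn}. We use H\"ormander's method of dividing distributions \cite{Ho}.

\begin{lem}\label{lem-par}
For each parabolic $\pi\in\Gm$ the operator $\pi-1$ is surjective on $V^+$.
\end{lem}
\begin{proof}
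After a conjugation in $\SL_2(\RR)$, and replacing $\pi$ by $\pi^{-1}$ if necessary, the operator is $\ph\mapsto\kappa\,\ph(z_1+1,\dots,z_n+1)-\ph(z)$ with $|\kappa|=1$.

Let $K=[0,\infty)^n$, and let $\mathcal S(K)$ be the space of smooth functions on $K$ for which all norms
\[ p_k(g)=\max_{|\alpha|\leq k}\,\sup_{\xi\in K}\,(1+|\xi|)^k|\partial^\alpha g(\xi)| \]
are finite. The holomorphic functions of polynomial growth on $\uhp^n$ are exactly the Laplace transforms $z\mapsto\Theta(e^{2\pi i\xi\cdot z})$ of tempered distributions $\Theta$ supported in $K$ \cite[\S12]{Vl}. These distributions are derivatives of continuous functions of polynomial growth supported in $K$, and form the dual of $\mathcal S(K)$. Our operator corresponds to multiplication by
\[ \mu(\xi)=\kappa\,e^{2\pi i(\xi_1+\dots+\xi_n)}-1. \]
It suffices to prove
\begin{equation}\label{div}
p_k(g)\leq C_k\,p_{2k+1}(\mu g)\qquad(g\in\mathcal S(K)).
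\end{equation}
Indeed, the linear form $\mu g\mapsto\Theta(g)$ then extends by Hahn--Banach to a continuous linear form $\Theta'$, and $\mu\Theta'=\Theta$.

Let $|\alpha|=j\leq k$. By induction on $j$, the function $H=\mu^{j+1}\partial^\alpha g$ is a linear combination of derivatives of $\mu g$ of order at most $j$, with coefficients that are bounded together with each of their derivatives. This gives the required bound for $\partial^\alpha g$ where $|\mu|\geq\varepsilon$, for any fixed $\varepsilon>0$.

Take $\varepsilon<1$, and also $\varepsilon<|\kappa-1|$ if $\kappa\neq1$. If $0<|\mu(\xi)|<\varepsilon$, there is a non-negative multiple $\xi^0$ of $\xi$ with $\mu(\xi^0)=0$ and $|\xi-\xi^0|\leq|\mu(\xi)|$. The function $H$ vanishes to order $j+1$ at $\xi^0$. Taylor's formula on the segment from $\xi^0$ to $\xi$, which lies in $K$, gives
\[ |H(\xi)|\leq C\,|\mu(\xi)|^{j+1}(1+|\xi|)^{-k}\,p_{2k+1}(\mu g). \]
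Divide by $|\mu(\xi)|^{j+1}$. The resulting bound extends to the zeros of $\mu$ by continuity, and \eqref{div} follows.
\end{proof}

\rmrk{Vanishing for negative weights}
We turn a cocycle into a $\bar\partial$-equation, as Neururer \cite{Ne} does in one variable. The plurisubharmonic function used below comes from the study of quotients of the bidisk by cocompact groups; see \cite{DO,Ad}.

We need the $L^2$ existence theorem of Andreotti--Vesentini and H\"ormander \cite[Chapter VIII, \S\S4--6]{De}: \emph{Let $\mathcal M$ be a complete K\"ahler manifold of dimension $n$, and let $L$ be a hermitian holomorphic line bundle whose curvature is at least a positive constant times the K\"ahler form. Then each $\bar\partial$-closed square integrable $L$-valued $(n,1)$-form is $\bar\partial$ of a square integrable $L$-valued $(n,0)$-form.}

\begin{prop}\label{prop-van}
If $w_j<-2$ for all $j$, then $H^1(\Gm;V^+)=0$.
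\end{prop}
\begin{proof}
Restriction to a subgroup of finite index is injective on $H^1$. So we may work with a torsion-free subgroup $G$ of finite index in $\Gm/\{\pm1\}$. A cocycle $\theta$ defines an affine action $u\star\gm=u|\gm-\theta_\gm$. We have to find a fixed point in $V^+$.

\rmrk{A smooth fixed point}
By Lemma~\ref{lem-par} the stabilizer of each cusp $\ca\in\mathbb P^1_\RR$ has a fixed point $u_\ca\in V^+$. We choose it for one cusp in each orbit, and extend the choice by $u_{\gm^{-1}\ca}=u_\ca\star\gm$. As $G$ is finitely generated, all $u_\ca$ and $\theta_\gm$ lie in one space $V_s^+$.

Take a locally finite smooth partition of unity $(\chi_\ca)$ on $\uhp$, with $\chi_{\gm\ca}(\gm\tau)=\chi_\ca(\tau)$ and with $\chi_\ca=1$ on a horodisk at $\ca$. To obtain it, start with compatible cut-off functions $\chi^0_\ca$ in disjoint horodisks. Write $1-\sum\chi^0_\ca=\sum_\gm\chi\circ\gm$ with $0\leq\chi\in C_c^\infty(\uhp)$, and add $\chi\circ\gm$ to $\chi^0_{\gm^{-1}\infty}$.

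The smooth map $\Phi:\uhp\to V_s^+$ given by $\Phi(\tau)=\sum_\ca\chi_\ca(\tau)u_\ca$ satisfies $\Phi(\gm\tau)\star\gm=\Phi(\tau)$. Hence $(\gm^*d\Phi)|\gm=d\Phi$. Moreover $d\Phi$ vanishes outside $G\mathfrak K$ for some compact $\mathfrak K\subset\uhp$. By \eqref{norm} its norm at $\tau$, for the hyperbolic metric, is $\oh(e^{s\dist(\tau,i)})$. Integration along geodesics from $i$ gives the same bound for $\|\Phi(\tau)\|_s$.

Put $u_0(z)=\Phi(z_1)(z)$. This is a smooth function on $\uhp^n$ with $u_0\star\gm=u_0$ and $\|u_0\|_{2s}<\infty$. The form
\[ \beta=\bar\partial u_0=\frac{\partial\Phi}{\partial\bar\tau}(z_1)(z)\,d\bar z_1 \]
is invariant for the linear action, and vanishes unless $z_1\in G\mathfrak K$.

\rmrk{A holomorphic fixed point}
Let $\mathcal M=G\backslash\uhp^n$, with the complete K\"ahler form $\sum_j\varpi_j$, where $\varpi_j=-i\partial\bar\partial\log y_j$. The function
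\[ \rho(z)=\sum_{j=2}^n\log\frac{|z_1-\bar z_j|^2}{4y_1y_j}=2\sum_{j=2}^n\log\cosh\frac{\dist(z_1,z_j)}2 \]
is $G$-invariant. The Levi matrix of its $j$-th term, in the variables $z_1$ and $z_j$, is
\[ \begin{pmatrix}(2y_1)^{-2}&(z_1-\bar z_j)^{-2}\\(\bar z_1-z_j)^{-2}&(2y_j)^{-2}\end{pmatrix}. \]
It is positive semidefinite, because $|z_1-\bar z_j|^2\geq4y_1y_j$. We also have $\rho\leq2nr$ everywhere, and $\rho\geq r-\oh(1)$ for $z_1\in\mathfrak K$.

Let $L$ be the line bundle on $\mathcal M$ for which the $L$-valued $(n,0)$-forms are the $g\,dz_1\wedge\dots\wedge dz_n$ with $g|\gm=g$ for all $\gm\in G$. Since $v$ is unitary, $e^{-N\rho}\prod_jy_j^{-w_j-2}$ defines a metric on $L$. For $N\geq0$ its curvature is at least $\sum_j(-w_j-2)\varpi_j$. The set $\{r\leq R\}$ has volume $\oh(e^{nR})$, so $\beta$ is square integrable if $N>2s+n$. The $L^2$ existence theorem gives an invariant function $g$ with
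\begin{equation}\label{L2}
\bar\partial g=\beta,\qquad\int_{\mathcal M}|g|^2e^{-N\rho}\prod_jy_j^{-w_j}\,d\mathrm{vol}<\infty.
\end{equation}
Then $u=u_0-g$ is holomorphic and $u\star\gm=u$.

\rmrk{Growth}
Let $D(z)$ be the product of the hyperbolic disks of radius $1$ around the $z_j$. If $\gm D(z)$ meets $D(z)$, then $\dist(\gm i,i)\leq2r(z)+2$. So $D(z)$ covers each point of $\mathcal M$ at most $\oh(e^{2r(z)})$ times. From \eqref{L2}, $\rho\leq2nr$ and $\|u_0\|_{2s}<\infty$ we get
\[ \int_{D(z)}|u|^2\prod_jy_j^{-w_j}\,d\mathrm{vol}=\oh\bigl(e^{s'r(z)}\bigr) \]
for some $s'$. The mean value inequality now shows that $u\in V^+$.
\end{proof}

\rmrk{Arbitrary weights}
Let $2\leq j\leq n$, let $\e_j$ be the $j$-th unit vector, and form $\w'\in\RR^{n-1}$ by removing $w_j$ and adding it to $w_1$. Multiplication by $z_1-z_j$ and restriction to $z_j=z_1$ give a sequence of modules
\begin{equation}\label{seq}
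0\to V^+(v,\w-\e_1-\e_j)\to V^+(v,\w)\to V^+(v,\w')\to0.
\end{equation}
It is exact. For surjectivity, extend a function so that it does not depend on $z_j$. If $\ph$ vanishes for $z_j=z_1$, then $\ph/(z_1-z_j)$ has polynomial growth where $\dist(z_1,z_j)\geq1$, since there $|z_1-z_j|\geq\sqrt{y_1y_j}$. The maximum principle in $z_j$ extends the bound to $\dist(z_1,z_j)\leq1$.

\begin{prop}\label{prop-bound}
For all $\w$ we have $\dim H^1(\Gm;V)=\dim H^1(\Gm;V^+)\leq\delta_n(w)$. If $w\leq0$, then restriction to the diagonal maps $V(v,\w)^\Gm$ onto $V(v,w)^\Gm$.
\end{prop}
\begin{proof}
We use induction on $n$, starting from Theorem~\ref{thm-KM}. Write $b(\w)=\dim H^1(\Gm;V^+(v,\w))$. By \eqref{seq} and \eqref{rec},
\[ b(\w)-\delta_n(w)\leq b(\w-\e_1-\e_j)-\delta_n(w-2). \]
Finitely many such steps, with varying $j$, make all coordinates smaller than $-2$. Then the right hand side is at most $0$ by Proposition~\ref{prop-van}.

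If $w\leq0$, then $\delta_n(w-2)=0$. So the first module in \eqref{seq} has no $H^1$, and invariants in the third module lift. Repeating this proves the second assertion.
\end{proof}

\begin{prop}\label{prop-E}
We have $E^T=0$ and $\dim\Hp(\Gm;E)\leq\delta_n(w)$.
\end{prop}
\begin{proof}
Let $E'\supset E$ be the space of all linear forms on $V^+$. For $\lambda\in E'$, the form $\lambda|(T-1)$ is the composition of $\lambda$ with the operator $T^{-1}-1$. This operator is surjective by Lemma~\ref{lem-par}, so $E^T=0$. It is also open, because a continuous linear surjection between Hausdorff countable inductive limits of Banach spaces is open \cite[\S24]{MV}. Hence $\lambda|(T-1)\in E$ implies $\lambda\in E$. Therefore $\Hp(\Gm;E)$ embeds in $\Hp(\Gm;E')$.

Let $G$ be a torsion-free normal subgroup of finite index in $\Gm/\{\pm1\}$. Let $Y$ be the compact surface with boundary obtained by removing a $\Gm$-stable family of small horodisks from $G\backslash\uhp$. Poincar\'e--Lefschetz duality identifies $H^1(Y,\partial Y;E')$ with the dual of $H^1(Y;V^+)=H^1(G;V^+)$, compatibly with the action of the finite quotient group. The image of $H^1(Y,\partial Y;E')$ in $H^1(G;E')$ is $\Hp(G;E')$. Taking invariants of the finite group, which is an exact operation, we obtain $\dim\Hp(\Gm;E')\leq\dim H^1(\Gm;V^+)$. Now apply Proposition~\ref{prop-bound}.
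\end{proof}

\section{Theorem of Knopp and Mawi in several variables}\label{s-KM}

We call a $1$-form $\omega$ on $\uhp$ with values in a module \emph{equivariant} if $(\gm^*\omega)|\gm=\omega$ for all $\gm\in\Gm$. We attach such forms to $h=f\otimes p$, with $f\in S_{w+2-2m}(\Gm,v)$ and $p\in P_{n,m}$, and extend linearly to $h\in\bS(v,\w)$.

\rmrk{Forms with values in functions}
Put
\begin{equation}\label{omV}
\omega_h(\tau;t)=f(\tau)\;p\Bigl(\frac1{\tau-t_1},\dots,\frac1{\tau-t_n}\Bigr)\prod_j(\tau-t_j)^{w_j}\,d\tau.
\end{equation}
This form has values in $V^\infty\subset V$. We have
\[ \frac1{\gm\tau-\gm t_j}=\frac{(c\tau+d)^2}{\tau-t_j}-c(c\tau+d). \]
So the substitution $(\tau,t)\mapsto(\gm\tau,\gm t)$ multiplies the factor with $p$ by $(c\tau+d)^{2m}$. This compensates for the lower weight of $f$, and $\omega_h$ is equivariant.

\rmrk{Forms with values in $E$}
Here we use Rankin--Cohen operators (see \cite{Co} for $n=2$). The following lemma shows that no exceptional parameters occur in the range where there are cusp forms. Write $\Sigma=x_1+\dots+x_n$.

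\begin{lem}\label{lem-RC}
Let $w+2-2m>0$. There is a linear map $p\mapsto q$ from $P_{n,m}$ to the homogeneous polynomials of degree $m$, with $q\equiv p\bmod\Sigma$, such that
\[ D_p\ph\,(\tau)=\bigl(q(\partial_1,\dots,\partial_n)\ph\bigr)(\tau,\dots,\tau) \]
defines a module map $V^+(v,\w)\to V^+(v,w-2m)$.
\end{lem}
\begin{proof}
Put $\Lambda=\sum_j(w_j\partial_{x_j}-x_j\partial_{x_j}^2)$. On homogeneous polynomials of degree $k$ we have $\Lambda\Sigma-\Sigma\Lambda=w-2k$. So for $a\geq1$ and $R$ homogeneous of degree $m-a$,
\[ \Lambda(\Sigma^aR)=\Sigma^a\Lambda R+a(w-2m+a+1)\,\Sigma^{a-1}R. \]
The numerical factor is positive, so the result is non-zero if $\Sigma\nmid R$. Thus $\Lambda$ maps the multiples of $\Sigma$ of degree $m$ injectively, hence bijectively, to the polynomials of degree $m-1$. There is therefore a unique $q\equiv p\bmod\Sigma$ with $\Lambda q=0$.

The operator $D_p$ preserves polynomial growth by Cauchy's estimates, and commutes with translations. Leibniz's rule gives
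\[ D_p\sum_j(z_j^2\partial_j-w_jz_j)\ph=\bigl(\tau^2\partial_\tau-(w-2m)\tau\bigr)D_p\ph-\bigl((\Lambda q)(\partial)\ph\bigr)(\tau,\dots,\tau), \]
and the last term is zero. So $D_p$ intertwines two generators of the Lie algebra of $\SL_2(\RR)$. It therefore intertwines the actions of the universal covering group, and hence those of $\Gm$.
\end{proof}

We obtain an equivariant form with values in $E$, again denoted by $\omega_h$:
\begin{equation}\label{omE}
\omega_h(\tau)(\ph)=f(\tau)\,D_p\ph\,(\tau)\,d\tau.
\end{equation}

\rmrk{Cocycles}
In \eqref{omV} and \eqref{omE}, each continuous seminorm of the factor multiplying $f(\tau)\,d\tau$ is $\oh(e^{s\dist(\tau,i)})$ for some $s$. For $V^\infty$ this follows by differentiation in the disk coordinates used in \eqref{kernel}, and for $E$ from the formula for $\zeta_k$. On approach of a cusp, $f$ decays faster than any power of $e^{-\dist(\tau,i)}$. So we may integrate up to cusps, along geodesics, with convergence in $V^\infty$ or $E$. We define
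\[ \psi_{h,\gm}=\int_\infty^{\gm^{-1}\infty}\omega_h. \]
By equivariance this is a cocycle. It is parabolic, since $\psi_{h,\pi}=\bigl(\int_\ca^\infty\omega_h\bigr)|(\pi-1)$ if $\pi$ fixes the cusp $\ca$.

\rmrk{Leading terms along the diagonal}
Let $I^k\subset V$ be the submodule of functions vanishing to order at least $k$ on the diagonal. Adachi \cite{Ad} uses this filtration to study invariant functions on the bidisk. For $u\in\CC^n$ and $F\in I^k$ put
\[ \sigma_{k,u}F\,(t)=\lim_{\varepsilon\to0}\varepsilon^{-k}F(t+\varepsilon u_1,\dots,t+\varepsilon u_n)\qquad(t\in\lhp). \]
By Cauchy's estimates and the chain rule, $\sigma_{k,u}:I^k\to V(v,w-2k)$ is a module map. The common kernel of these maps is $I^{k+1}$. We have
\[ (\tau-t-\varepsilon u_j)^{-1}=(\tau-t)^{-1}+\varepsilon u_j(\tau-t)^{-2}+\oh(\varepsilon^2). \]
Hence for $p\in P_{n,m}$
\begin{equation}\label{symb}
\psi_{f\otimes p,\gm}\in I^m,\qquad\sigma_{m,u}\psi_{f\otimes p,\gm}=p(u)\,\psi_{f,\gm},
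\end{equation}
where $\psi_f$ is the cocycle in Theorem~\ref{thm-KM}.

\begin{lem}\label{lem-I}
Let $w+2-2m>0$. If $F\in V$ and $F|(\gm-1)\in I^m$ for all $\gm\in\Gm$, then $F\in I^m$.
\end{lem}
\begin{proof}
Suppose that $F\in I^k$ with $k<m$. Each $\sigma_{k,u}F$ is an invariant in $V(v,w-2k)$, and $w-2k>0$. By \eqref{inv1} it is zero, so $F\in I^{k+1}$.
\end{proof}

\begin{thm}\label{thm-lin}
For every $\w\in\RR^n$ the map $h\mapsto[\psi_h]$ gives isomorphisms
\[ \bS(v,\w)\to H^1(\Gm;V)\qquad\text{and}\qquad\bS(v,\w)\to\Hp(\Gm;E). \]
If no $w_j$ lies in $\ZZ_{\geq0}$, it also gives an isomorphism onto $\Hp(\Gm;V^\infty)$.
\end{thm}
\begin{proof}
By Propositions \ref{prop-bound} and~\ref{prop-E} and Lemma~\ref{lem-EV}, each target has dimension at most $\delta_n(w)$. So it suffices to prove injectivity. Injectivity for $V^\infty$ follows from that for $V$. Let $h\neq0$.

Suppose that $\psi_{h,\gm}=F|(\gm-1)$ with $F\in V$. Take the smallest $m$ for which the component of $h$ is non-zero, and write it as $\sum_if_i\otimes p_i$. Lemma~\ref{lem-I} gives $F\in I^m$. By \eqref{symb} the cocycle of the cusp form $\sum_ip_i(u)f_i$ is the coboundary of $\sigma_{m,u}F$. By Theorem~\ref{thm-KM} this cusp form is zero for all $u$, a contradiction.

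Suppose next that $\psi_{h,\gm}=\lambda|(\gm-1)$ with $\lambda\in E$. Since $\psi_{h,T}=0$ and $E^T=0$, we have $\lambda=0$ and hence $\psi_h=0$. Now take the largest $m$ for which the component $\sum_if_i\otimes p_i$ is non-zero. For $p\in P_{n,m}$ and $\xi>0$, the function $\ph(z)=p(z)e^{i\xi z_1}$ lies in $V^+$ and vanishes to order $m$ on the diagonal. The operators of lower order annihilate it. As $\Sigma(\partial)p=0$, we get
\[ \omega_h(\tau)(\ph)=f(\tau)e^{i\xi\tau}\,d\tau,\qquad f=\sum_i\bigl(p_i(\partial)p\bigr)f_i. \]
Choose $\gm$ with $\ca=\gm^{-1}\infty\in\RR$. Then $\int_0^\infty f(\ca+iy)e^{-\xi y}\,dy=0$ for all $\xi>0$, so $f=0$. The pairing $(p',p)\mapsto p'(\partial)p$ on $P_{n,m}$ is non-degenerate, being positive definite on real polynomials. This is again a contradiction.
\end{proof}

\rmrk{Example}
For $\Gm=\SL_2(\ZZ)$ the double period integrals of the discriminant function lie in $V(1,(10,10))$. The cohomology of this module is $S_{22}\oplus S_{20}\oplus S_{18}\oplus S_{16}\oplus S_{12}$, of dimension $5$. Setting $t_1=t_2$ retains only $S_{22}$.

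\section{Iterated integrals and formal series}\label{s-series}

From now on $\A$ stands for a choice of real numbers $w_1,\dots,w_\ell$ with corresponding multiplier systems $v_1,\dots,v_\ell$. The weights $w_j+2$ need not be positive. For a monomial $B=A_{j_1}\cdots A_{j_n}$ of degree $n\geq1$ in noncommuting variables $A_1,\dots,A_\ell$ we put
\[ \w(B)=(w_{j_1},\dots,w_{j_n}),\qquad w(B)=\sum_iw_{j_i},\qquad v(B)=\prod_iv_{j_i}. \]
Monomials will always have positive degree. A \emph{subword} of $B$ is a product of consecutive factors of $B$.

\rmrk{Rings of formal series}
Let $U$ be one of the symbols $V$, $V^\infty$, $E$, and write $U_B=U(v(B),\w(B))$. There are products $U_B\times U_C\to U_{BC}$. For functions in $n$ and $k$ variables the product is
\[ (FF')(t_1,\dots,t_{n+k})=F(t_1,\dots,t_n)\,F'(t_{n+1},\dots,t_{n+k}). \]
For linear forms it is the tensor product, which is the outer product of the corresponding sequences. These products are associative and compatible with $\Gm$, and they are continuous for $V^\infty$ and $E$. So the formal series $a_0+\sum_Ba(B)B$, with $a_0\in\CC$ and $a(B)\in U_B$, form a ring on which $\Gm$ acts. The series with $a_0=1$ form a group $\N(\A;U)$.

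\rmrk{Noncommutative cohomology}
A cocycle with values in $\N=\N(\A;U)$ is a map $X:\Gm\to\N$ with $X_{\gm\delta}=(X_\gm|\delta)X_\delta$. The set $H^1(\Gm;\N)$ consists of the orbits of cocycles under
\[ {}^aX_\gm=(a|\gm)\,X_\gm\,a^{-1}\qquad(a\in\N). \]
We call $X$ parabolic if for each parabolic $\pi$ there is $b\in\N$ with $X_\pi=(b|\pi)b^{-1}$. The classes of such cocycles form $\Hp(\Gm;\N)$. This is the cuspidal subset in the sense of Manin \cite{Ma5}.

\begin{defn}
A \emph{collection of cusp forms} is an element $\h=(\h(B))_B$ of
\[ \bS(\A;\Gm)=\prod_B\bS\bigl(v(B),\w(B)\bigr). \]
Put $\Omega=\sum_B\omega_{\h(B)}B$, using \eqref{omV} for $V$ and $V^\infty$ and \eqref{omE} for $E$. For $x$ and $y$ cusps or points of $\uhp$ we define
\[ J(\h;y,x)=1+\sum_{k\geq1}\int_{\tau_1=x}^y\Omega(\tau_1)\int_{\tau_2=x}^{\tau_1}\Omega(\tau_2)\cdots\int_{\tau_k=x}^{\tau_{k-1}}\Omega(\tau_k), \]
and $\Psi(\h)_\gm=J(\h;\gm^{-1}\infty,\infty)$.
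\end{defn}

Each coefficient of $J$ is a finite sum of integrals, which converge in $V^\infty$ or $E$ by the estimates in Section~\ref{s-KM}. If $\h$ is concentrated in degree $1$, the coefficients for $U=V$ are the integrals \eqref{iter}. The next lemma is proved as in \cite{Ma6,BC}.

\begin{lem}
$\Psi(\h)$ is a parabolic cocycle with values in $\N(\A;U)$.
\end{lem}
\begin{proof}
We omit $\h$. Equivariance gives $J(\gm^{-1}y,\gm^{-1}x)=J(y,x)|\gm$. We also have $J(z,x)=J(z,y)J(y,x)$. Indeed, for points of $\uhp$ both sides solve $dJ=\Omega J$ in the variable $z$ and agree at $z=y$, so they are equal by induction on the degree. For cusps we take limits. The two relations imply the cocycle relation. If $\pi$ fixes the cusp $\ca$, they give $\Psi_\pi=(b|\pi)b^{-1}$ with $b=J(\infty,\ca)$.
\end{proof}

\section{From collections of cusp forms to noncommutative cohomology}\label{s-main}

\begin{thm}\label{thm-main}
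Let $\A$ be any finite choice of real weights $w_j+2$ with corresponding unitary multiplier systems.
\begin{enumerate}
\item[(i)] $\Psi$ induces a bijection $\bS(\A;\Gm)\to\Hp\bigl(\Gm;\N(\A;E)\bigr)$.
\item[(ii)] If no $w_j$ lies in $\ZZ_{\geq0}$, then $\Psi$ induces a bijection
\[ \bS(\A;\Gm)\to\Hp\bigl(\Gm;\N(\A;V^\infty)\bigr). \]
\item[(iii)] $\Psi$ induces a surjection $\bS(\A;\Gm)\to H^1\bigl(\Gm;\N(\A;V)\bigr)$. More precisely, choose a linear complement $W_B$ of $V_B^\Gm$ in $V_B$ for each $B$. Then every cocycle equals ${}^a\Psi(\h)$ for exactly one pair $(\h,a)$ with $a(B)\in W_B$ for all $B$.
\end{enumerate}
\end{thm}

\begin{proof}
In cases (i) and (ii) we have $U_B^\Gm=0$, by Proposition~\ref{prop-E} and Lemma~\ref{lem-EV}, and we put $W_B=U_B$. Let $X$ be a cocycle, assumed parabolic in cases (i) and (ii). All three statements follow if we show that $X={}^a\Psi(\h)$ for exactly one pair $(\h,a)$ with all $a(B)\in W_B$. As in \cite{BC} we proceed degree by degree.

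The coefficient of $B$ in ${}^a\Psi(\h)_\gm$ has the form
\begin{equation}\label{coef}
\psi_{\h(B),\gm}+a(B)|(\gm-1)+R_{B,\gm},
\end{equation}
where $R_{B,\gm}$ depends only on $\h(C)$ and $a(C)$ for proper subwords $C$ of $B$.

\rmrk{The error term}
Let $k\geq1$. Suppose that $\h$ and $a$ have been determined in degrees below $k$, so that the required equation holds in those degrees. Set their remaining components equal to zero for the moment, and put $X'={}^a\Psi(\h)$. For $B$ of degree $k$, let $Y_{B,\gm}$ be the coefficient of $B$ in $X_\gm-X'_\gm$. We have
\[ X_{\gm\delta}-X'_{\gm\delta}=\bigl((X_\gm-X'_\gm)|\delta\bigr)X_\delta+(X'_\gm|\delta)(X_\delta-X'_\delta). \]
Since $X-X'$ has no terms of degree below $k$, this shows that $Y_B$ is a cocycle with values in $U_B$.

\rmrk{Parabolicity}
In cases (i) and (ii), let $\pi$ be parabolic and write $X_\pi=(b|\pi)b^{-1}$ and $X'_\pi=(b'|\pi)b'^{-1}$. Then
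\[ (b'^{-1}b)|(\pi-1)=(b'|\pi)^{-1}\,(X_\pi-X'_\pi)\,b. \]
The coefficient of $B$ on the right is $Y_{B,\pi}$. So $Y_B$ is parabolic.

\rmrk{The induction step}
By \eqref{coef} the equation to be solved in degree $k$ is
\begin{equation}\label{step}
\psi_{\h(B),\gm}+a(B)|(\gm-1)=Y_{B,\gm}\qquad(\gm\in\Gm).
\end{equation}
By Theorem~\ref{thm-lin} it has a solution, in which $\h(B)$ is unique and $a(B)$ is unique modulo $U_B^\Gm$. Exactly one solution has $a(B)\in W_B$. Later steps do not change lower degrees, so the induction determines a unique pair $(\h,a)$.
\end{proof}

\subsection{Uniqueness for functions of polynomial growth}
Setting all variables equal is an equivariant ring homomorphism. It maps $\N(\A;V)$ to the group $\N(\A)$ of \cite{BC}, in which the coefficient of $B$ lies in $V(v(B),w(B))$. It annihilates the forms \eqref{omV} with $m>0$, and turns $\Psi$ into the map of Bruggeman and Choie,
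\begin{equation}\label{one}
\prod_BS_{w(B)+2}\bigl(\Gm,v(B)\bigr)\to H^1\bigl(\Gm;\N(\A)\bigr).
\end{equation}
For both groups, conjugation by an invariant series may change a collection without changing its cohomology class.

\begin{defn}
A pair of monomials $(B,C)$ is \emph{resonant} if
\[ BC\neq CB,\qquad M_{-w(C)}\bigl(\Gm,v(C)^{-1}\bigr)\neq0,\qquad S_{w(CB)+2}\bigl(\Gm,v(CB)\bigr)\neq0. \]
\end{defn}

\begin{thm}\label{thm-uniq}
The map \eqref{one} is injective if and only if there is no resonant pair. The map in Theorem~\ref{thm-main}(iii) is injective if and only if there is no resonant pair and $w_j\leq0$ for all $j$.
\end{thm}

\begin{proof}
\emph{Sufficiency.} Assume that there is no resonant pair, and that $\Psi(\h')={}^a\Psi(\h)$ in $\N(\A)$. Let $D$ be a monomial with $S_{w(D)+2}(\Gm,v(D))\neq0$. We show that $\h'(D)=\h(D)$.

If $D$ is a power of $A_j$, set the other letters equal to zero. The ring becomes commutative, and $\log\Psi(\h)_\gm=\sum_k\psi_{\h(A_j^k),\gm}A_j^k$. So $\psi_{\h'(D)}-\psi_{\h(D)}$ is a coboundary, and Theorem~\ref{thm-KM} applies.

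Otherwise let $C$ be a proper subword of $D$, and let $B$ be the product of the remaining factors. We can reorder the factors within $B$ and within $C$ so that their first letters differ. As the resulting pair is not resonant, \eqref{inv1} gives $V(v(C),w(C))^\Gm=0$. Formula \eqref{coef} holds in one variable as well. Together with Theorem~\ref{thm-KM} it gives, by induction on the degree, $\h'(C)=\h(C)$ and $a(C)=0$ for all proper subwords $C$ of $D$, and then $\h'(D)=\h(D)$.

Thus \eqref{one} is injective. If all $w_j\leq0$, only $m=0$ occurs in \eqref{Sdef}. Then the two maps have the same domain, and \eqref{one} factors through the map in independent variables. So the latter is injective too.

\rmrk{Necessity, choice of data}
We choose monomials $B,C$, an integer $m\geq0$ and non-zero forms
\[ g_0\in M_{2m-w(C)}\bigl(\Gm,v(C)^{-1}\bigr),\qquad g\in S_{w(CB)+2-2m}\bigl(\Gm,v(CB)\bigr), \]
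in one of two ways.
\begin{enumerate}
\item[(1)] If $(B,C)$ is resonant, take $m=0$.
\item[(2)] If $w_j>0$, take $C=A_j^2$ and $B=A_j^k$. First choose $m\geq1$ so large that $g_0$ exists, and then $k$ so large that $g$ exists.
\end{enumerate}
Put $f=g_0g\in S_{w(B)+2}(\Gm,v(B))$. Let $\h(B)=f\otimes1$, and let all other components of $\h$ be zero.

We have $w(C)-2m\leq0$, so Proposition~\ref{prop-bound} extends $g_0^*$ from the diagonal to an invariant function. In case (1) we take an extension $F\in V_C^\Gm$. In case (2) we take an extension $F_0\in V(v(C),(w_j-m,w_j-m))^\Gm$ and put $F=(t_1-t_2)^mF_0\in V_C^\Gm$.

\rmrk{Necessity, a second collection}
The series $b=1+FC$ is invariant. So $X=b\,\Psi(\h)\,b^{-1}$ is a cocycle in the class of $\Psi(\h)$. Up to terms of degree larger than that of $CB$,
\[ X_\gm-\Psi(\h)_\gm\equiv F\,\psi_{\h(B),\gm}\,CB-\psi_{\h(B),\gm}\,F\,BC. \]
Let $Y_\gm$ be the coefficient of $CB$. The induction in the proof of Theorem~\ref{thm-main} gives $X={}^a\Psi(\h')$, with $a\equiv1$ and $\h'=\h$ in degrees below that of $CB$. By \eqref{step}, $\psi_{\h'(CB)}$ is cohomologous to $Y$.

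The cocycle $Y$ has values in $I^m$, and
\[ \sigma_{m,\e_1}Y_\gm=g_0^*\,\psi_{f,\gm}. \]
Indeed, in case (1) the second term above belongs to another monomial, and in case (2) it vanishes when the last two variables are equal. We show below that $g_0^*\psi_f$ is not a coboundary in $V(v(CB),w(CB)-2m)$. Since $g\neq0$, Lemma~\ref{lem-I} applies and shows that $Y$ is not a coboundary either. Hence $\h'(CB)\neq0=\h(CB)$. In case (1) the component of $\h'(CB)$ with $m=0$ is non-zero, so \eqref{one} also fails to be injective.

\rmrk{Necessity, a Petersson norm}
Suppose that $g_0^*\psi_{f,\gm}=F_1|(\gm-1)$ with $F_1$ holomorphic and of polynomial growth. The smooth function
\[ Q(t)=\int_\infty^{\bar t}f(\tau)(\tau-t)^{w(B)}\,d\tau \]
on $\lhp$ has polynomial growth and satisfies $Q|\gm=Q-\psi_{f,\gm}$. So $g_0^*Q+F_1$ is invariant. The $1$-form $(g_0^*Q+F_1)\,g^*\,dt$ descends to $\Gm\backslash\lhp$ and decays exponentially at the cusps. Its differential is
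\[ |f(\bar t)|^2\,(\bar t-t)^{w(B)}\,d\bar t\wedge dt. \]
By Stokes' theorem the Petersson norm of $f$ is zero, a contradiction.
\end{proof}

\subsection{Concluding remarks}
(a) If all $w_j>0$ there is no resonant pair, and the uniqueness stated in \cite[Theorem 6.7]{BC} holds. It can fail for other positive weights. Take $\Gm=\Gm_0(11)$, $w_1=10$, $w_2=0$, trivial multiplier systems, and $0\neq f\in S_{12}(\Gm,1)$. The one-variable collections given by the series $fA_1$ and $f\cdot(1+A_2)A_1(1+A_2)^{-1}$ are different, but their cocycles are conjugate by the invariant series $1+A_2$. The existence assertion of \cite{BC} is not affected.

\smallskip\noindent
(b) For the smaller modules of \cite{BCD} in one variable, \cite[\S6.1(c)]{BC} points out a difficulty whenever a sum $w(B)$ lies in $\ZZ_{\geq0}$. Theorem~\ref{thm-main}(ii) imposes a condition on the individual $w_j$ only. For instance, it applies to all choices of weights in $\frac12+\ZZ$. Its linear counterpart for $n=1$ should be compared with \cite[Theorem B]{BCD} and \cite[\S2]{BC2}.

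\smallskip\noindent
(c) The map in Theorem~\ref{thm-main}(ii) is not surjective if some $w_j$ is a positive integer. To see this, choose $k$ and $0\neq g\in S_{kw_j+2}(\Gm,v_j^{-k})$. The iterated integrals of the equivariant antiholomorphic form
\[ \overline{g(\tau)}\,\prod_{i=1}^k(\bar\tau-t_i)^{w_j}\,d\bar\tau\;A_j^k \]
define a parabolic cocycle. Suppose that it is in the class of some $\Psi(\h)$. Set the other letters equal to zero, restrict to the diagonal and take logarithms. Then the period cocycle of $\bar g$ differs from some $\psi_f$ by the coboundary of a function $F\in V^\infty(v_j^k,kw_j)$. By Bol's identity, $F^{(kw_j+1)}$ is an invariant in $V^\infty(v_j^k,-kw_j-2)$, hence zero. So $F$ is a polynomial of degree at most $kw_j$. This contradicts the injectivity of the classical Eichler--Shimura map. For such weights, part (i) of the theorem provides the bijection.

\end{document}
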